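\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Code}{\mathcal{C}}
\newcommand{\Post}{\operatorname{Post}}
\newcommand{\Pre}{\operatorname{Pre}}
\newcommand{\Extra}{\mathsf{Extra}}
\newcommand{\ZG}{ZG^{M}}
\newcommand{\abs}{\mathfrak{a}}
\newcommand{\alu}{\mathfrak{a}_{\preccurlyeq LU}}

\title{Zone graphs outgrow region graphs\\ under every sound abstraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Verification tools for timed automata explore zones in place of regions, and rely on abstractions to keep the number of zones low. We determine how large the resulting graphs can be. For an automaton written with $N$ bits, the region graph has $2^{O(N)}$ nodes. We show that the abstract zone graph has $2^{\Theta(N^2/\log N)}$ nodes in the worst case. The upper bound holds for the classical maximal-bound extrapolation. The lower bound holds for every sound abstraction, every simulation-based subsumption and every search order, and also for lazy abstraction and for refinement with convex interpolants. With $n$ clocks and constants up to $M$, the worst case is $2^{\Theta(n\log n+n^2\log(1+M/n))}$ nodes per state. For fixed $n$ it lies between $\Omega(M^{n^2-2n})$ and $O(M^{n^2})$, against $O(M^n)$ regions. Finally, we give automata for which one zone per state settles reachability, while $\Omega(M^{n^2-2n})$ zones are needed to rule out non-Zeno runs.
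\end{abstract}

\section*{Introduction}

A timed automaton is a finite automaton whose transitions test and reset real-valued clocks. Alur and Dill~\cite{AD94} proved reachability and liveness decidable by partitioning the clock valuations into finitely many \emph{regions}. The region graph is too large to build in practice, so tools explore \emph{zones} instead. A zone is given by bounds on clocks and on their differences, and it usually stands for many regions. Two devices keep the exploration finite: an \emph{abstraction} enlarges zones, and \emph{subsumption} discards a zone when a better one is already stored. The search for coarser abstractions and stronger subsumptions has driven work on these algorithms since the late 1990s; see the survey~\cite{BGHSS22}.

The resulting \emph{abstract zone graph} is the yardstick by which other algorithms are measured. Herbreteau and Srivathsan~\cite{HS13} take it as the input for the detection of Zeno and non-Zeno runs. They show that both problems are polynomial for the maximal-bound extrapolation and NP-complete for the coarser $LU$-extrapolation. They also observe that an abstraction which makes the problems easy may do so by producing an exponentially larger graph.

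This raises a more basic question: how large must that graph be? Counting matrices shows that there are many more zones than regions. It does not follow that a small automaton can reach that many zones, that subsumption cannot discard most of them, or that a better abstraction cannot merge them. One could hope that, with the right abstraction, the zone algorithm is never much worse than the region construction it replaces.

In this paper we show that no such abstraction exists, and we determine the worst case. In terms of the length $N$ of the automaton, the region graph decides reachability in time $2^{O(N)}$, while every abstract zone graph needs $2^{\Omega(N^2/\log N)}$ nodes on some inputs. The classical extrapolation meets this bound. So, up to a constant factor in the exponent, the coarsest abstraction one could design has the same worst case as the classical one. We obtain matching bounds in terms of the number of clocks and the largest constant as well. The lower bounds count the nodes of the graph that an algorithm ends with. They therefore need no complexity assumption, and they hold even if the abstraction is tailored to the automaton and the search order is optimal.

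Non-convex abstractions do not help unless they are extremely non-convex. For a fixed number $n$ of clocks and constants up to $M$, an algorithm that stores only as many nodes as there are regions must use sets made of $\Omega(M^{n-3})$ convex pieces. This is close to listing the regions one by one.

The reason for the gap is geometric. A valuation has $n$ coordinates, but a zone has about $n^2$ bounds. These bounds come in $n$ groups, and each group is the coordinate vector of one vertex of the zone. Our automata choose the $n$ vertices independently, from sets in which no two points can be merged. The number of zones is then roughly the $n$-th power of the number of regions.

\subsection*{Related work}

Extrapolation goes back to Daws and Tripakis~\cite{DT98} and was proved sound by Bouyer~\cite{Bou04}. The $LU$-abstractions are due to Behrmann et al.~\cite{BBLP06}. Herbreteau, Srivathsan and Walukiewicz~\cite{HSW16} proved that the non-convex abstraction $\alu$ is the coarsest one that depends only on the $LU$-bounds. Lazy and refinement-based algorithms~\cite{HSW13,TM17,RSM19} go further by adapting the abstraction to the automaton. These works compare abstractions with one another, and show large gains on particular automata.

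Exponentially large zone graphs are known to arise from an added clock~\cite{HSW12}, from interleavings~\cite{HSW13} and from a poor search order~\cite{HT15}. These examples stay within the region bound, and each concerns a specific abstraction or algorithm. We know of no earlier lower bound that is superpolynomial in the number of regions. For liveness, Herbreteau, Srivathsan, Tran and Walukiewicz~\cite{HSTW20} showed that the problem can be PSPACE-complete on automata where the standard reachability algorithm is polynomial. Section~\ref{sec:zeno} uses their idea of hiding a hard instance under large reachable zones.

Several other ingredients are borrowed. Resetting a clock when it reaches a fixed constant, so as to preserve clock differences, is a standard device~\cite{HKPV98}. That reachable zones order the clocks is used in~\cite{HSW12,HS13}. The description of a zone by the columns of its matrix comes from max-plus geometry; see~\cite{Lu12} for its use with timed automata. Our counting argument is a variant of fooling sets, close to the hiding sets of Kaibel and Weltge~\cite{KW15}.

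\subsection*{Organization of the paper}

Section~\ref{sec:prelim} defines the graphs we count and states the main theorems. Section~\ref{sec:fool} isolates the counting argument, and Section~\ref{sec:lower} gives the first family of hard automata. The upper bounds, and the tight estimate in terms of clocks and constants, are in Section~\ref{sec:upper}. Section~\ref{sec:small} gives a second, succinct family for the bound in terms of input length. Section~\ref{sec:zeno} treats non-Zeno runs. Section~\ref{sec:discussion} discusses backward analysis and the methods that escape our bounds.

\section{Regions, Zones and Covers}
\label{sec:prelim}

\subsection{Timed automata}

Let $X$ be a set of $n$ clocks. A \emph{valuation} is a map $v:X\to\mathbb{R}_{\ge0}$. We write $v+\delta$ for the valuation after a delay $\delta\geq 0$, and $[Y]v$ for the valuation after resetting the clocks of $Y\subseteq X$ to $0$. A \emph{guard} is a conjunction of constraints $x\sim c$ with $x\in X$, $c\in\mathbb{N}$ and ${\sim}\in\{<,\le,=,\ge,>\}$.

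A \emph{timed automaton} $\A=(Q,q_0,X,T)$ has a finite set of states $Q$, an initial state $q_0$, and a finite set $T$ of transitions $(q,g,Y,q')$ with guard $g$ and reset set $Y$. A run starts in $q_0$ with all clocks at $0$ and alternates delays and transitions. A transition can be taken when its guard holds, and it resets the clocks in $Y$. An infinite run is \emph{Zeno} if the sum of its delays is finite. The automaton is \emph{closed} if no guard uses $<$ or $>$. All our lower bounds use closed automata.

We write $M_x$ for the largest constant compared with $x$, or $0$ if there is none, and $M\geq1$ for a common upper bound on the $M_x$. The \emph{length} $N$ of $\A$ is the number of bits in its list of transitions, where states and clocks have binary names and constants are written in binary. We assume that every state and every clock occurs in this list. Then
\begin{equation}\label{eq:length}
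 n\log n=O(N)\qquad\text{and}\qquad \sum_{x\in X}\log(2M_x+2)=O(N).
\end{equation}
Logarithms are to base $2$.

Alur and Dill~\cite{AD94} partition the valuations into at most $n!\,2^n\prod_x(2M_x+2)$ convex sets called \emph{regions}. This number is $2^{O(n\log (nM))}$, it is $O(M^n)$ for fixed $n$, and it is $2^{O(N)}$ by~\eqref{eq:length}. The region graph has a node for each pair of a state and a region. From it one decides reachability, and the existence of a non-Zeno run, in time polynomial in $N$ and in the number of regions.

\subsection{Symbolic semantics}

For a set $S$ of valuations and a transition $t=(q,g,Y,q')$, let
\[
 \Post_t(S)=\{[Y]v+\delta \mid v\in S,\ v\models g,\ \delta\ge0\}.
\]
We extend $\Post$ to sequences $\sigma$ of consecutive transitions by composition. We say that $\sigma$ is \emph{executable from $S$} if $\Post_\sigma(S)\ne\emptyset$, and \emph{from $v$} if it is executable from $\{v\}$. A \emph{path} is a sequence starting in $q_0$. Let $Z_0$ be the set of valuations in which all clocks are equal. The \emph{zone of a path} $\pi$ is $Z_\pi=\Post_\pi(Z_0)$, and $\pi$ is \emph{feasible} if $Z_\pi\neq\emptyset$.

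Each $Z_\pi$ is a \emph{zone}: it is defined by bounds $x_i-x_j<c$ or $x_i-x_j\le c$, where $c\in\mathbb{Z}$, the clocks are $x_1,\dots,x_n$, and $x_0$ stands for $0$. The \emph{canonical matrix} of a non-empty zone has as entry $(i,j)$ the tightest such bound on $x_i-x_j$, or $\infty$ if there is none. Bounds are totally ordered from tightest to weakest.

The maximal-bound extrapolation $\Extra_M$ clips the canonical matrix. It replaces entry $(i,j)$ by $\infty$ if its constant exceeds $M_{x_i}$, and by $x_i-x_j<-M_{x_j}$ if its constant is below $-M_{x_j}$, with $M_{x_0}=0$. One may use the common bound $M$ in place of each $M_x$, $x\in X$. The graph $\ZG(\A)$ has initial node $(q_0,\Extra_M(Z_0))$. From a node $(q,Z)$, a transition $t$ from $q$ to $q'$ with $\Post_t(Z)\neq\emptyset$ leads to $(q',\Extra_M(\Post_t(Z)))$. With either choice of bounds this graph is \emph{sound}: every path that can be read from its initial node is feasible~\cite{Bou04}.

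\subsection{Covers}

We want a lower bound for all abstractions at once. We therefore describe only the object that a forward exploration has built when it stops. Similar objects serve as certificates in~\cite{WHP20}.

\begin{definition}[Cover]
A \emph{cover} of $\A$ is a finite graph whose nodes are pairs $(q,S)$ of a state and a non-empty set of valuations, called the \emph{label}, such that:
\begin{itemize}
\item some node $(q_0,S)$ has $Z_0\subseteq S$;
\item for every node $(q,S)$ and every transition $t$ from $q$ to $q'$ with $\Post_t(S)\ne\emptyset$, there is a $t$-edge from $(q,S)$ to a node $(q',S')$ with $\Post_t(S)\subseteq S'$.
\end{itemize}
\end{definition}

Since $\Post$ is monotone, an induction on $\sigma$ gives the following.

\begin{lemma}\label{lem:track}
Let $(q,S)$ be a node of a cover and let $\sigma$, from $q$ to $q'$, be executable from $S$. Then $\sigma$ leads in the cover from $(q,S)$ to a node $(q',S')$ with $\Post_\sigma(S)\subseteq S'$. In particular, the zone of every feasible path is included in a single label.
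\end{lemma}

Without a restriction on labels, one node per state suffices: take all reachable valuations. Algorithms obey one of two restrictions. Either a label allows no more behaviour than some zone that was really reached, or it has a simple shape.

\begin{definition}[Faithful, convex and safe covers]
A cover is
\begin{itemize}
\item \emph{faithful} if for every node $(q,S)$ there is a path $\pi$ ending in $q$ such that every sequence from $q$ executable from $S$ is executable from $Z_\pi$;
\item \emph{$s$-convex} if every label is a union of at most $s$ convex sets, and \emph{convex} if $s=1$;
\item \emph{safe} for a state $q_f$ if no node has state $q_f$.
\end{itemize}
\end{definition}

Suppose that $q_f$ is unreachable. Whatever the search order, each of the following methods ends with such a cover.

\paragraph{Sound abstractions.}
Replace $\Extra_M$ by any operator $\abs$ with $S\subseteq\abs(S)$ for which the graph is finite and sound. The operator may depend on the automaton and on the state, and its values need not be convex. The graph is a faithful cover. Indeed, if $\pi$ leads to $(q,S)$ and $\sigma$ is executable from $S$, then $\pi\sigma$ can be read in the graph, so $\sigma$ is executable from $Z_\pi$. If nodes included in other nodes are discarded and their incoming edges redirected, the result is still a faithful cover. In particular, $\ZG(\A)$ is faithful, convex and safe.

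\paragraph{Simulations.}
Suppose an algorithm explores the exact zones $Z_\pi$, and discards $Z'$ only if one stored zone $Z$ with the same state executes every sequence that $Z'$ executes. This is so for subsumption by any simulation that matches each transition with itself. Label the node of $Z$ with the set ${\downarrow}Z$ of valuations from which only sequences executable from $Z$ are executable. Then $\Post_t({\downarrow}Z)\subseteq{\downarrow}\Post_t(Z)$, so these labels form a faithful cover.

\paragraph{Lazy abstraction and refinement.}
The algorithm of~\cite{TM17} and the enumerative algorithm of~\cite{RSM19} end with a safe cover labelled by zones. In the algorithm of~\cite{HSW13}, the non-tentative nodes form a safe cover labelled by sets $\alu(Z)$, with bounds $L,U$ that vary from node to node. The set $\alu(Z)$ consists of those $v$ for which some $v'\in Z$ satisfies, for each clock $x$,
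\[
 v'(x)=v(x)\quad\text{or}\quad L(x)<v'(x)<v(x)\quad\text{or}\quad U(x)<v(x)<v'(x).
\]
Fixing one alternative per clock defines a convex set of pairs $(v,v')$, whose projection is convex. Hence this cover is $3^n$-convex.

\subsection{The size of covers}

We can now state the results. The first measures size by the length of the input, and should be compared with the $2^{O(N)}$ nodes of the region graph.

\begin{theorem}\label{thm:length}
For every automaton $\A$ of length $N$, the graph $\ZG(\A)$ has $2^{O(N^2/\log N)}$ nodes. Conversely, there are $\varepsilon>0$ and closed automata of arbitrarily large length $N$, each with an unreachable state $q_f$, for which every faithful cover and every safe $2^{\varepsilon N}$-convex cover has at least $2^{\varepsilon N^2/\log N}$ nodes.
\end{theorem}

By~\eqref{eq:length} we have $3^n\le 2^{\varepsilon N}$ for large $N$, so the lower bound applies to all the methods above. The second result gives the worst case for every combination of clocks and constants.

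\begin{theorem}\label{thm:tight}
Let $n\ge8$, $M\ge2$ and $f(n,M)=n\log n+n^2\log(1+M/n)$. For every automaton $\A$ with at most $n$ clocks and constants at most $M$, the graph $\ZG(\A)$ built with the common bound $M$ has $2^{O(f(n,M))}$ nodes per state. Conversely, some closed automaton with these parameters and $O(n^2M^2)$ transitions has an unreachable state $q_f$ such that every faithful cover and every safe convex cover has $2^{\Omega(f(n,M))}$ nodes with the same state.
\end{theorem}

For $M=n$ this gives $2^{\Theta(n^2)}$ zones against $2^{O(n\log n)}$ regions. The gap is superpolynomial as soon as $n$ and $M/\log n$ both tend to infinity. The third result is sharper for large constants, and shows what non-convex labels can achieve.

\begin{definition}[Hard automata]
An automaton with an unreachable state $q_f$ is \emph{$(C,d)$-hard} if it has a state $q_*$ such that every faithful cover has at least $C^d$ nodes with state $q_*$ and, for every $s$, every safe $s$-convex cover has at least $(C/s)^d$ nodes with state $q_*$.
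\end{definition}

\begin{theorem}\label{thm:fixed}
Let $n\ge3$, $M\ge 8n$ and $K=\lfloor M/4n\rfloor$. Some closed automaton with $n$ clocks, constants at most $M$ and $O(n^2M^2)$ transitions is $(K^{n-2}/n,\,n)$-hard. For every $\A$ with $n$ clocks and constants at most $M$, the graph $\ZG(\A)$ has at most $(4M+3)^{n^2}$ nodes per state.
\end{theorem}

So for fixed $n$ the worst case lies between $\Omega(M^{n^2-2n})$ and $O(M^{n^2})$. The gap with regions is visible with four clocks. The hard automaton then needs $\Omega(M^8)$ zones, while its whole region graph has $O(M^6)$ nodes.

\section{Fooling families}
\label{sec:fool}

Here is the mechanism in two dimensions. For $k=0,\dots,K-1$, consider the box of points below the corner $(2k,\,2(K-1-k))$. The union of these boxes is a staircase. Declare bad the notches $(2k+1,\,2(K-1-k)-1)$, which lie outside it. The segment between two corners always passes through a notch, so a convex set without bad points contains at most one corner. In higher dimension we will run many such choices independently inside one zone.

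\begin{definition}[Fooling family]
Let $q_*$ and $q_f$ be states, with $q_f$ unreachable. Call a valuation \emph{bad} if some sequence from $q_*$ to $q_f$ is executable from it. Let $I$ and $\Code$ be finite sets. A \emph{fooling family} consists of valuations $w_{c,k}$, for $c\in I$ and $k\in\Code$, such that:
\begin{itemize}
\item[(F1)] for every $\kappa\in\Code^I$ there is a path $\pi(\kappa)$ ending in $q_*$ whose zone contains $w_{c,\kappa_c}$ for all $c\in I$;
\item[(F2)] for every $c$ and all $k\ne k'$, the segment between $w_{c,k}$ and $w_{c,k'}$ contains a bad valuation;
\item[(F3)] there are sequences $\sigma_{c,k}$ starting in $q_*$, with $\sigma_{c,k}$ executable from $w_{c,k}$, such that for every $c$ and every path $\pi$ ending in $q_*$, at most one of the $\sigma_{c,k}$ is executable from $Z_\pi$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:count}
Given a fooling family, a union $S$ of $s$ convex sets without bad valuations includes $Z_{\pi(\kappa)}$ for at most $s^{|I|}$ tuples $\kappa$.
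\end{lemma}

\begin{proof}
Fix $c\in I$. By (F2), each convex piece of $S$ contains $w_{c,k}$ for at most one $k$. So $S$ contains $w_{c,k}$ for at most $s$ values of $k$. If $Z_{\pi(\kappa)}\subseteq S$, then by (F1) each $\kappa_c$ is one of these values.
\end{proof}

\begin{proposition}\label{prop:fool}
An automaton with a fooling family is $(|\Code|,|I|)$-hard.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:track}, each of the $|\Code|^{|I|}$ zones $Z_{\pi(\kappa)}$ is included in the label of a node with state $q_*$. In a safe cover these labels contain no bad valuation, again by Lemma~\ref{lem:track}. Lemma~\ref{lem:count} then gives the bound for safe $s$-convex covers.

Now suppose that, in a faithful cover, a label at $q_*$ includes both $Z_{\pi(\kappa)}$ and $Z_{\pi(\kappa')}$. For every $c$, both $\sigma_{c,\kappa_c}$ and $\sigma_{c,\kappa'_c}$ are executable from this label, hence from the zone of a single path ending in $q_*$. By (F3), $\kappa=\kappa'$.
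\end{proof}

\section{Zones outnumber regions}
\label{sec:lower}

Our first family imposes a chosen bound on each difference of two clocks. Guards cannot mention differences, so we begin by simulating such tests.

\subsection{Test programs}

Fix clocks $x_1,\dots,x_n$ with $n\geq2$, and an integer $P\geq1$. Let
\[
 F=\{v \mid v(x_1)\le v(x_2)\le\dots\le v(x_n)\le v(x_1)+P\}.
\]
For $v\in F$, let $\langle v\rangle$ be the set of valuations with the same clock differences as $v$. It is included in $F$, and it contains exactly one valuation with $x_n=P$.

A \emph{test} is a constraint $x_i-x_j\sim a$ with $i>j$, ${\sim}\in\{\le,\ge\}$ and $a\in\{0,\dots,P\}$. A \emph{test program} is a finite acyclic graph with an entry vertex, whose edges are labelled by tests. We turn it into a closed automaton with constants at most $P$. The vertices become states, and we add chains of transitions through fresh states:
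\begin{itemize}
\item The \emph{initial chain} leads from $q_0$ to the entry. It has $n$ transitions, which reset $x_n,x_{n-1},\dots,x_1$ in this order. The last one has guard $x_n\le P$, and the others have no guard.
\item An edge with test $x_i-x_j\sim a$ becomes a chain of $n$ transitions, which reset $x_n,\dots,x_1$ in this order. The transition resetting $x_l$ has guard $x_l=P$. The one resetting $x_j$ has the additional guard $x_i\sim a$.
\end{itemize}

\begin{lemma}\label{lem:rotate}
The initial chain maps every non-empty set of valuations to $F$. Let $\rho$ be the chain of a test $\tau$, and let $v\in F$ with $v(x_n)=P$. Then $\Post_\rho(\{v\})$ is $\langle v\rangle$ if $v\models\tau$, and is empty otherwise.
\end{lemma}

\begin{proof}
The initial chain resets all clocks, with arbitrary delays in between, subject only to a total of at most $P$ time units. This produces exactly $F$.

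In the chain $\rho$, the clock $x_l$ must be reset $P-v(x_l)$ time units after the start. These instants come in the required order. When $x_j$ is reset, the clock $x_i$ has already been reset and has value $v(x_i)-v(x_j)$. So the additional guard holds if and only if $v\models\tau$. After the last transition each $x_l$ has value $v(x_l)-v(x_1)$, and letting time pass gives $\langle v\rangle$.
\end{proof}

A test chain is executable only from valuations with $x_n=P$. So the lemma has two consequences. First, a path that follows the program from its entry through tests $\tau_1,\dots,\tau_l$ has zone $F\cap\tau_1\cap\dots\cap\tau_l$. Second, from $v\in F$ with $v(x_n)=P$, a sequence of program edges is executable if and only if $v$ satisfies all its tests.

\subsection{Automaton $\A_{m,r,K}$}

Let $m\ge3$, $r\ge1$ and $K\ge2$. Put $n=mr$ and $P=4Km$. We write $(g,p)$ for the clock $x_{(g-1)r+p}$, where $1\le g\le m$ and $1\le p\le r$. Only clocks with the same $p$ are compared. The reader may think of $r=1$; larger $r$ is needed only when $M$ is small compared with $n$.

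For a clock $c=(h,p)$ and $g\ne h$, define
\[
 D_{c,g}(v)=v(g,p)-v(h,p)-4K(g-h)-2K .
\]
Let $D_c(v)\in\mathbb{R}^{m-1}$ be the vector of these numbers. For an integer $a$ with $-1\le a\le 2K-2$, the constraints $D_{c,g}\le a$ and $D_{c,g}\ge a$ are tests. Indeed, for $g>h$ they compare $v(g,p)-v(h,p)$ with $4K(g-h)+2K+a$. For $g<h$ they compare $v(h,p)-v(g,p)$ with $4K(h-g)-2K-a$. Both constants lie between $0$ and $P$.

The vectors in $\{0,\dots,K-1\}^{m-1}$ have at most $mK$ different coordinate sums. Let $\theta$ be a most frequent sum, and let $\Code$ be the set of vectors with sum $\theta$. Then
\[
 |\Code|\ge K^{m-2}/m .
\]
When a vector is compared with $D_{(h,p)}$, we index its coordinates by the $g\neq h$ in increasing order. Inequalities between vectors are meant coordinatewise.

The automaton $\A_{m,r,K}$ is obtained from a test program with two parts.
\begin{itemize}
\item The \emph{generator} leads from the entry to a vertex $q_*$. For each clock $c$ in turn, it chooses some $\kappa_c\in\Code$ and tests $D_c\le2\kappa_c$. It does so one coordinate at a time. A vertex records $c$, the current coordinate and the sum of the entries chosen so far, and the generator moves to the next clock only with sum $\theta$.
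\item The \emph{checker} starts in $q_*$. It chooses one clock $c$ and any $b\in\{0,\dots,K-1\}^{m-1}$, and tests $D_c\ge2b-1$, again recording the coordinate and the partial sum. It ends in $q_f$ if $b$ has sum $\theta+1$, and in a dead end otherwise.
\end{itemize}
The program has $O(n\cdot m\cdot mK\cdot K)$ edges, so the automaton has $O(n^2P^2)$ transitions. The paths ending in $q_*$ are in bijection with the tuples $\kappa\in\Code^X$. By Lemma~\ref{lem:rotate}, the path $\pi(\kappa)$ has zone
\begin{equation}\label{eq:zone}
 Z_{\pi(\kappa)}=\{v\in F\mid D_c(v)\le2\kappa_c\text{ for every clock }c\}.
\end{equation}

\begin{lemma}\label{lem:check}
If the checker sequence for $(c,b)$ is executable from $Z_{\pi(\kappa)}$, then $b\le\kappa_c$. In particular, $q_f$ is unreachable.
\end{lemma}

\begin{proof}
Some valuation satisfies $2b-1\le D_c\le2\kappa_c$. As $b$ and $\kappa_c$ are integer vectors, $b\le\kappa_c$. So the sum of $b$ is at most $\theta$.
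\end{proof}

We now construct the fooling family. The point $w_{c,k}$ attains all the bounds chosen for $c$, and satisfies the bounds for the other clocks whatever they are. For $c=(h,p)$ and $k\in\Code$, put
\[
 e(g,p')=\begin{cases}
 0 & \text{if } p'<p \text{ or } (g,p')=c,\\
 2K+2k_g & \text{if } p'=p \text{ and } g\ne h,\\
 4K & \text{if } p'>p.
 \end{cases}
\]
Let $w_{c,k}(g,p')=4Kg+e(g,p')+\gamma$, where the number $\gamma$ is chosen so that $w_{c,k}(x_n)=P$.

\begin{lemma}\label{lem:witness}
We have $w_{c,k}\in F$ and $D_c(w_{c,k})=2k$. For every clock $c'\ne c$ we have $D_{c'}(w_{c,k})\le0$.
\end{lemma}

\begin{proof}
The values of $e$ lie in $[0,4K]$ and are non-decreasing in $p'$. So the clocks are in the order required by $F$, and any two differ by at most $4K(m-1)+4K=P$. In particular all values are non-negative.

For $c'=(h',p')$ we have $D_{c',g}(w_{c,k})=e(g,p')-e(h',p')-2K$. If $c'=c$, this is $2k_g$. If $p'\ne p$, it is $-2K$. If $p'=p$ and $h'\ne h$, it is at most $4K-2K-2K=0$.
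\end{proof}

\begin{proposition}\label{prop:first}
The automaton $\A_{m,r,K}$ is $(K^{m-2}/m,\,mr)$-hard.
\end{proposition}

\begin{proof}
We show that the $w_{c,k}$ form a fooling family with $I=X$, and apply Proposition~\ref{prop:fool}. Condition (F1) follows from~\eqref{eq:zone} and Lemma~\ref{lem:witness}.

For (F2), let $k\ne k'$ and $\Delta=\max_g|k'_g-k_g|$. Exchanging $k$ and $k'$ if needed, we may assume $k'_{g_0}-k_{g_0}=\Delta$ for some $g_0$. Put $\lambda=1/(2\Delta)$ and $v=(1-\lambda)w_{c,k}+\lambda w_{c,k'}$. Then $v\in F$ and $v(x_n)=P$. Since $D_c$ is affine,
\[
 D_c(v)=2k+(k'-k)/\Delta .
\]
Thus $D_c(v)\ge 2k-1$, and $D_{c,g_0}(v)=2k_{g_0}+1$. Let $b$ be $k$ with coordinate $g_0$ increased by $1$. Its entries are at most $K-1$ because $k_{g_0}<k'_{g_0}$, and its sum is $\theta+1$. As $D_c(v)\ge2b-1$, the checker sequence for $(c,b)$ is executable from $v$. So $v$ is bad.

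For (F3), let $\sigma_{c,k}$ be the checker sequence for $(c,k)$. It is executable from $w_{c,k}$. If it is executable from $Z_{\pi(\kappa)}$, then $k\le\kappa_c$ by Lemma~\ref{lem:check}. Both vectors have sum $\theta$, so $k=\kappa_c$.
\end{proof}

Taking $m=n$, $r=1$ and $K=\lfloor M/4n\rfloor$ proves the lower bound in Theorem~\ref{thm:fixed}.

\subsection{Small constants}

When $M$ is very small, the main source of zones is the order of the clocks. We need an automaton in which different orders cannot be merged.

\begin{proposition}\label{prop:perm}
For every $l\geq2$ there is a closed automaton with $2l$ clocks, constants at most $2$, $O(l^2)$ transitions and an unreachable state $q_f$, such that every faithful cover and every safe convex cover has at least $l!$ nodes with state $q_0$.
\end{proposition}

\begin{proof}
The clocks are $x_1,y_1,\dots,x_l,y_l$. For each $i$ there is a cycle of two unguarded transitions from $q_0$, through a fresh state, back to $q_0$. The first resets $x_i$ and the second resets $y_i$. For all $i\ne j$ there are two more transitions from $q_0$. One leads to $q_f$ and has guard $x_i\ge2\wedge x_j=1\wedge y_i\le0$. The other, called $t_{ij}$, leads to a dead end and has guard $x_i\ge1\wedge x_j\le0$.

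In $q_0$, the clock $x_j$ has never been reset strictly between the last reset of $x_i$ and the last reset of $y_i$. So $y_i<x_j<x_i$ never holds there, and $q_f$ is unreachable.

For a permutation $\alpha$, taking the cycles in the order $\alpha$ gives the zone
\[
 Z_\alpha:\quad x_{\alpha(1)}\ge y_{\alpha(1)}\ge\dots\ge x_{\alpha(l)}\ge y_{\alpha(l)} .
\]
By Lemma~\ref{lem:track}, it suffices to show that no label at $q_0$ includes $Z_\alpha$ and $Z_\beta$ for $\alpha\ne\beta$. Pick $i,j$ such that $i$ precedes $j$ in $\alpha$ and $j$ precedes $i$ in $\beta$. Let $v\in Z_\alpha$ give value $4$ to the clocks up to and including $x_i$, and $0$ to the rest. Let $v'\in Z_\beta$ give value $2$ to the clocks up to and including $x_j$, and $0$ to the rest.

The midpoint of $v$ and $v'$ has $x_i=2$, $x_j=1$ and $y_i=0$. So no label of a safe convex cover contains both. Moreover, $v$ enables $t_{ij}$ and $v'$ enables $t_{ji}$. A path fixes the order of the last resets, so its zone satisfies $x_i\le x_j$ throughout or $x_j\le x_i$ throughout, and cannot enable both transitions. So no label of a faithful cover contains both either.
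\end{proof}

\section{Counting extrapolated zones}
\label{sec:upper}

We now show that $\Extra_M$ meets the lower bounds. Every label of $\ZG(\A)$ is $\Extra_M(Z)$ for a non-empty zone $Z$ closed under delays. It is determined by the clipped canonical matrix of $Z$, so it is enough to count these matrices.

\begin{proposition}\label{prop:upper}
The graph $\ZG(\A)$ has $2^{O(N^2/\log N)}$ nodes when built with the bounds $M_x$. With either choice of bounds it has at most $(4M+3)^{n^2}$ nodes per state.
\end{proposition}

\begin{proof}
After clipping, entry $(i,j)$ takes at most $2M_{x_i}+2M_{x_j}+3\le(2M_{x_i}+2)(2M_{x_j}+2)$ values. So there are at most $\prod_{i=0}^n(2M_{x_i}+2)^{2(n+1)}$ matrices. By~\eqref{eq:length} this is $2^{O(nN)}$, and $n=O(N/\log N)$. There are $O(N)$ states, which proves the first claim.

For the second, the diagonal entries are fixed, and the entries $(i,0)$ with $i\geq1$ are $\infty$ because $Z$ is closed under delays. Each of the other $n^2$ entries takes at most $4M+3$ values.
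\end{proof}

This completes the proof of Theorem~\ref{thm:fixed}. The count is too generous when $M$ is not much larger than $n$, because the entries of the matrix are not independent. We show that they form a plane partition.

\begin{proposition}\label{prop:plane}
With the common bound $M$, the graph $\ZG(\A)$ has $2^{O(f(n,M))}$ nodes per state.
\end{proposition}

\begin{proof}
Call a zone \emph{ordered} if the clocks can be numbered so that $x_1\le\dots\le x_n$ holds throughout it. The zone $Z_0$ is ordered. Guards and delays preserve the order, and a reset moves some clocks to the front. A bound that implies $x_i-x_j\le0$ still implies it after clipping. So every zone $Z$ to which $\Extra_M$ is applied is ordered.

Fix one of the $n!$ numberings. Since $x_0\le x_1\le\dots\le x_n$ on $Z$, the tightest bound on $x_i-x_j$ is non-decreasing in $i$ and non-increasing in $j$. Clipping applies one monotone map to all entries, namely truncation at $\pm M$. The value $M_{x_0}=0$ plays no role here, since clocks are non-negative. So the clipped matrix is monotone along rows and columns, and its entries lie in a chain of $4M+3$ values. We count such matrices in two ways.

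The matrix is determined by its $4M+2$ level sets. Each is bounded by a staircase, for which there are at most $4^{n+1}$ choices. This gives $2^{O(nM)}$ matrices. If $M\le n$, then $nM\le n^2\log(1+M/n)$, and we are done.

The matrix is also determined by its $n+1$ rows. Each is a monotone sequence, for which there are $\binom{n+4M+3}{n+1}$ choices. If $M\ge n$, this is $(1+M/n)^{O(n)}$, and we get $(1+M/n)^{O(n^2)}$ matrices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
The upper bound is Proposition~\ref{prop:plane}. For the lower bound it suffices to match the larger of the two terms of $f$. Proposition~\ref{prop:perm} with $l=\lfloor n/2\rfloor$ matches $n\log n$. The second term is at most $2nM$, so if $M<64$ it is $O(n)$ and nothing more is needed.

Let $M\ge64$. For $m\ge8$ and $K\ge2$ we have $K^{m-2}/m\ge K^{m-2-\log m}\ge K^{3m/8}$. We apply Proposition~\ref{prop:first} in two cases. In both, $mr\le n$ and $P\le M$.
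\begin{itemize}
\item If $M<8n$, take $K=2$, $m=\lfloor M/8\rfloor$ and $r=\lfloor n/m\rfloor$. Then $mr\ge n/2$, and we get at least $2^{3mn/16}=2^{\Omega(nM)}$ nodes.
\item If $M\ge8n$, take $m=n$, $r=1$ and $K=\lfloor M/4n\rfloor$. We get at least $K^{3n^2/8}$ nodes, and $K^4\ge4K+5\ge1+M/n$.\qedhere
\end{itemize}
\end{proof}

\section{Small automata with large zone graphs}
\label{sec:small}

The automaton $\A_{m,r,K}$ spends separate transitions on every pair of clocks, so it is too long for Theorem~\ref{thm:length}. We need to impose quadratically many bounds with linearly many transitions. To do so we reset clocks cyclically, in rings of coprime sizes. Every clock of one ring then meets every clock of the other, and a single loop can test all pairs.

\subsection{Automaton $\A'_{d,K}$}

Let $d,K\ge2$ and $H=2K$. The \emph{ring clocks} are
\[
 a_0,\dots,a_d\ \ (\text{type }0),\qquad b_0,\dots,b_d\ \ (\text{type }1),\qquad r_0,\dots,r_{d-1}\ \ (\text{type }2).
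\]
There are four more clocks $y_0,y_1,y_2$ and $z$. The clock $z$ is never reset, so it shows the current time.

The automaton works in \emph{steps} $\ell=0,1,2,\dots$, and \emph{round} $u$ consists of the steps $3u$, $3u+1$ and $3u+2$. Step $\ell$ resets $y_{\ell\bmod3}$ and a ring clock $c_\ell$, where
\[
 c_{3u}=a_{u\bmod(d+1)},\qquad c_{3u+1}=b_{u\bmod(d+1)},\qquad c_{3u+2}=r_{u\bmod d}.
\]
So a ring clock $c$ is reset every $p(c)$ steps, with $p(c)=3(d+1)$ for types $0$ and $1$, and $p(c)=3d$ for type $2$.

A \emph{schedule} is a map $e$ from the ring clocks to $[0,H]$. It prescribes that step $\ell$ takes place at time $\ell H+e(c_\ell)$. For $\ell\ge3d+2$, let $v_\ell(e)$ be the valuation just after step $\ell$ when all steps follow $e$. It is an affine function of $e$. Put $J=d+d(d+1)$ and $L=3J+2$.

The automaton $\A'_{d,K}$ has the following parts.
\begin{itemize}
\item An \emph{initial chain} from $q_0$ to a state $s_0$ performs the steps $0,\dots,3d+2$. Step $\ell$ has guard $\ell H\le z\le(\ell+1)H$.
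\item For $\tau\in\{0,1,2\}$ and every ring clock $c$ of type $\tau$, a \emph{ring transition} leads from $s_\tau$ to $s_{\tau+1}$. It has guard $c=p(c)H\wedge y_{(\tau-1)\bmod3}\le2H$, and it resets $c$ and $y_\tau$.
\item For every $k\in\{0,\dots,K-1\}$, a transition leads from $s_3$ to $s_0$ with guard
\[
 y_2\le0\ \wedge\ y_0\le2H+2k\ \wedge\ y_1\le H+2(K-1-k).
\]
A copy of it, with the additional guard $LH\le z\le(L+1)H$, leads from $s_3$ to $q_*$.
\item The \emph{checker} has states $s'_0,\dots,s'_3$ with the same ring transitions. It is entered by an unguarded transition from $q_*$ to $s'_0$. From $s'_3$, a \emph{skip} with guard $y_2\le0$ returns to $s'_0$. For $\beta,\beta'\in\{0,\dots,K-1\}$ with $\beta+\beta'\in\{K-1,K\}$, a \emph{probe} leaves $s'_3$ with guard
\[
 y_2\le0\ \wedge\ y_0\ge2H+2\beta-1\ \wedge\ y_1\ge H+2\beta'-1.
\]
It leads to $s'_0$ if $\beta+\beta'=K-1$, and to $q_f$ if $\beta+\beta'=K$.
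\end{itemize}
Only the initial chain and the ring transitions reset clocks. The automaton is closed and has $3d+6$ clocks. It has $O(d+K)$ transitions, each with a bounded number of constraints and resets, and its constants are $O(d^2K)$.

The initial chain resets every ring clock, and the last reset of each determines a schedule. So the valuations just after the chain are exactly the $v_{3d+2}(e)$. From then on the control state does not record which ring clock is due. The next lemma shows that the guards do.

\begin{lemma}\label{lem:ring}
Let $e$ be a schedule and $\ell\ge3d+3$. As time passes from $v_{\ell-1}(e)$, exactly one ring transition of type $\ell\bmod3$ becomes enabled, at exactly one instant. Taking it gives $v_\ell(e)$.
\end{lemma}

\begin{proof}
Step $\ell-1$ took place at a time in $[(\ell-1)H,\ell H]$, and it reset $y_{(\ell-1)\bmod3}$. So the guard on this clock fails after time $(\ell+2)H$. A ring clock $c$ of type $\ell\bmod 3$ has value $p(c)H$ only at time $\ell'H+e(c)$, where $\ell'$ is the first step from $\ell$ on with $c_{\ell'}=c$. If $c\ne c_\ell$, then $\ell'\ge\ell+3$, which is too late. If $c=c_\ell$, this time lies in $[\ell H,(\ell+1)H]$. It is thus between $0$ and $2H$ time units after step $\ell-1$, and the guard holds.
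\end{proof}

For $0\le i<d$ and $0\le j\le d$, put
\[
 A_{ij}(e)=e(r_i)-e(a_j),\qquad B_{ij}(e)=e(r_i)-e(b_j).
\]
We say that round $u$ \emph{meets} $(i,j)$ if $i=u\bmod d$ and $j=u\bmod(d+1)$. As $d$ and $d+1$ are coprime, any $d(d+1)$ consecutive rounds meet each pair exactly once. At the end of a round $u>d$ that meets $(i,j)$, we have
\[
 y_0=2H+A_{ij}(e),\qquad y_1=H+B_{ij}(e),\qquad y_2=0 .
\]
Transitions out of $s_3$ and $s'_3$ must be taken at this instant. So the transition for $k$ tests $A_{ij}\le2k$ and $B_{ij}\le2(K-1-k)$. A probe tests $A_{ij}\ge2\beta-1$ and $B_{ij}\ge2\beta'-1$.

The guard on $z$ allows the move to $q_*$ exactly at the end of round $J$. The rounds $d+1,\dots,J$ meet each pair once. Hence every feasible path ending in $q_*$ is determined by a matrix $\kappa=(\kappa_{ij})$ with entries in $\{0,\dots,K-1\}$. The zone of this path $\pi(\kappa)$ consists of the valuations $v_L(e)+\delta$ with $\delta\geq 0$ and
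\begin{equation}\label{eq:ring}
 A_{ij}(e)\le2\kappa_{ij},\qquad B_{ij}(e)\le2(K-1-\kappa_{ij})\qquad\text{for all }i,j.
\end{equation}

\begin{proposition}\label{prop:second}
The automaton $\A'_{d,K}$ is $(K^{d+1},d)$-hard.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:ring}, the checker keeps following the schedule $e$. Suppose that, after $\pi(\kappa)$, a probe $(\beta,\beta')$ is taken in a round that meets $(i,j)$. Then~\eqref{eq:ring} gives
\begin{equation}\label{eq:probe}
 \beta\le\kappa_{ij}\qquad\text{and}\qquad\beta'\le K-1-\kappa_{ij}.
\end{equation}
So $\beta+\beta'\le K-1$, and $q_f$ is unreachable.

We build a fooling family with $I=\{0,\dots,d-1\}$ and $\Code=\{0,\dots,K-1\}^{d+1}$. For $i\in I$ and $k=(k_0,\dots,k_d)\in\Code$, let $e_{i,k}$ be the schedule
\[
 r_i\mapsto H,\qquad r_{i'}\mapsto0\ \ (i'\ne i),\qquad a_j\mapsto H-2k_j,\qquad b_j\mapsto H-2(K-1-k_j).
\]
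Put $w_{i,k}=v_L(e_{i,k})$. Under this schedule $A_{ij}=2k_j$ and $B_{ij}=2(K-1-k_j)$, while $A_{i'j}\le0$ and $B_{i'j}\le0$ for $i'\ne i$. So~\eqref{eq:ring} holds whenever row $i$ of $\kappa$ is $k$. This is (F1).

For (F2), let $k\neq k'$, say $k_j<k'_j$. The sum $A_{ij}+B_{ij}$ equals $2(K-1)$ all along the segment from $e_{i,k}$ to $e_{i,k'}$. So some schedule $e$ on this segment has
\[
 A_{ij}(e)=2k_j+1,\qquad B_{ij}(e)=2(K-1-k_j)-1.
\]
Since $v_L$ is affine, $v_L(e)$ lies on the segment between $w_{i,k}$ and $w_{i,k'}$. From $v_L(e)$, the checker can skip until a round meets $(i,j)$, and then take the probe $(k_j+1,\,K-1-k_j)$ to $q_f$. So $v_L(e)$ is bad.

For (F3), let $\sigma_{i,k}$ run the checker for $d(d+1)$ rounds. For each $j$, it takes the probe $(k_j,\,K-1-k_j)$ in the round that meets $(i,j)$. It skips in all other rounds. This sequence is executable from $w_{i,k}$. If it is executable from $Z_{\pi(\kappa)}$, then~\eqref{eq:probe} gives $k_j=\kappa_{ij}$ for all $j$. We conclude by Proposition~\ref{prop:fool}.
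\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:length}]
The upper bound is in Proposition~\ref{prop:upper}. For the lower bound take $K=d$. Then $\A'_{d,d}$ has length $N=\Theta(d\log d)$. By Proposition~\ref{prop:second}, every faithful cover, and every safe $s$-convex cover with $s\le d^{d/2}$, has at least $d^{d^2/2}$ nodes. It remains to note that $d^{d/2}=2^{\Theta(N)}$ and $d^{d^2/2}=2^{\Theta(N^2/\log N)}$.
\end{proof}

\section{Ruling out non-Zeno runs}
\label{sec:zeno}

The algorithms of~\cite{HSW12,HS13} detect non-Zeno runs from a sound abstract zone graph. By Theorem~\ref{thm:length}, their input alone can have $2^{\Omega(N^2/\log N)}$ nodes, whichever abstraction is chosen. The region graph answers the same question in time $2^{O(N)}$.

One might hope that this cost appears only when reachability is expensive too. We show that the whole gap can open between the two problems on a single automaton. Recall that a method based on covers reports the absence of non-Zeno runs when every cycle of its cover can be dismissed, for instance because the cycle bounds a clock without resetting it, or prevents time from passing. In the automaton below no cycle can be dismissed on such grounds, so the cover has to be acyclic.

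\begin{theorem}\label{thm:zeno}
Let $n\ge3$, $M\ge8n$ and $K=\lfloor M/4n\rfloor$. There is a closed automaton $\B$ with $n$ clocks, constants at most $M$ and $O(n^2M^2)$ transitions such that:
\begin{enumerate}
\item $\B$ has no infinite run, although every cycle of transitions resets all clocks and has a guard that implies $x\geq1$ for some clock $x$;
\item $\B$ has a cover with at most one node per state, all of whose labels are zones of paths;
\item every acyclic $s$-convex cover of $\B$ has at least $\bigl(K^{n-2}/(ns)\bigr)^n$ nodes.
\end{enumerate}
\end{theorem}

\begin{proof}
Start from $\A_{n,1,K}$. Add a new initial state $\iota$, and a second copy of the initial chain from $\iota$ to a new state $\iota'$. Add a transition from $\iota'$ to every vertex of the test program, and one from $q_f$ to $q_0$. These last transitions have no guard and no reset.

(1) The automaton $\A_{n,1,K}$ is acyclic. So every cycle of $\B$ passes from $q_f$ to $q_0$, and then through the initial chain and a test chain. This gives the resets and the guard. An infinite run would have to travel from $q_0$ to $q_f$ inside $\A_{n,1,K}$. By Lemma~\ref{lem:rotate} it would reach the entry with a valuation in $F$, and by Lemma~\ref{lem:check} it cannot then reach $q_f$.

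(2) Label $\iota$ with $Z_0$. Label $\iota'$, $q_0$ and all vertices of the program with $F$. Label each inner state of a chain with the image of the label of the chain's first state, omitting it if this image is empty. The transitions out of $\iota'$ show that all these labels are zones of paths. By Lemma~\ref{lem:rotate}, every chain maps the label of its first state into $F$. So this is a cover.

(3) Take an acyclic $s$-convex cover. The state $q_0$ is reachable in $\B$, so some node has state $q_0$. Choose such a node $\nu$ from which no other node with state $q_0$ can be reached. Every node with state $q_f$ has an edge to a node with state $q_0$. As the cover is acyclic, no node with state $q_f$ is reachable from $\nu$.

The initial chain maps the label of $\nu$ to $F$. By Lemma~\ref{lem:track}, each zone~\eqref{eq:zone} is therefore included in the label of a node that has state $q_*$ and is reachable from $\nu$. By the same lemma, these labels contain no valuation that is bad in $\A_{n,1,K}$. Lemma~\ref{lem:count} gives the bound.
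\end{proof}

For fixed $n$ and $s=3^n$, which allows labels $\alu(Z)$, the bound is $\Omega(M^{n^2-2n})$. The graph $\ZG(\B)$ is an acyclic convex cover, and it has $O(M^{n^2})$ nodes per state. So the gap is close to the largest possible.

\section{Discussion}
\label{sec:discussion}

\subsection{Backward analysis}

Exploring backwards from the target does not improve the worst case. Let $\Pre_t(S)$ be the set of $v$ such that $\Post_t(\{v\})$ meets $S$. A \emph{backward cover} is a finite set of nodes that includes the target state labelled with all valuations, and is closed in the following sense. For every node $(q',S')$ and every transition $t$ from $q$ to $q'$, the set $\Pre_t(S')$ is empty or included in a single label at $q$. It is \emph{safe} if no label at $q_0$ meets $Z_0$.

\begin{proposition}
Reverse all edges of the test program of $\A_{m,r,K}$, and exchange its entry with $q_f$. In the resulting automaton the target is unreachable, and every safe $s$-convex backward cover has at least $\bigl(K^{m-2}/(ms)\bigr)^{mr}$ nodes.
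\end{proposition}

\begin{proof}
A path to the target performs the same contradictory tests as before, in reverse order. For each $\kappa$, the reversed generator sequence leads from $q_*$ to the target and is executable from every $w_{c,\kappa_c}$. So a single label at $q_*$ contains all these points. The valuation $v$ found for (F2) in Proposition~\ref{prop:first} lies in the zone of a path that follows the reversed checker to $q_*$. If $v$ belonged to a label at $q_*$, some label at $q_0$ would meet $Z_0$. The count of Lemma~\ref{lem:count} now applies unchanged.
\end{proof}

\subsection{What escapes the lower bounds}

The bounds rest on one feature of covers: the successor of a node must fit into a \emph{single} node. There are two ways around it.

The first is to use very complex labels. Labelling each state with the union of its reachable regions gives a safe cover with one node per state. For fixed $n$ it is $O(M^n)$-convex. Theorem~\ref{thm:fixed} shows that little less will do. Safe $M^\alpha$-convex covers need $\Omega(M^{n(n-2-\alpha)})$ nodes at one state, so reducing this to $O(M^n)$ requires $\alpha\ge n-3$.

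The second is to split zones, or to compare a new zone with the \emph{union} of the stored ones, as is done with clock difference diagrams~\cite{BLPWY99}. If a zone is stored only when it meets a region that no stored zone with the same state meets, then the number of stored zones per state is at most the number of regions. Our results show that some step of this kind is necessary to stay polynomial in the region bound with labels of moderate complexity.

We make no claim about methods that do not build a cover of the given automaton. These include partial-order and symmetry reductions, and encodings into decision diagrams or satisfiability problems. Our automata are also built to be hard. The results do not contradict the good behaviour of zones on the usual benchmarks.

\section{Conclusion}

We have determined the worst-case size of abstract zone graphs up to a constant factor in the exponent, both in the length of the automaton and in its numbers of clocks and constants. This size is superpolynomial in that of the region graph. It is the same for the classical extrapolation as for any sound abstraction or simulation that might replace it. Coarser abstractions can save a great deal on particular automata, but a better worst case requires a change in how zones are compared or divided. For non-Zeno runs, the gap can appear even when reachability needs one zone per state.

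Two questions remain. For a fixed number of clocks, we have located the exponent of $M$ only between $n^2-2n$ and $n^2$. It would also be useful to know whether comparing a new zone with unions of a bounded number of stored zones is enough to stay polynomial in the number of regions. Our argument does not cover this case.

\end{document}
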